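# Optimal convergence rates for the Hamilton–Jacobi limit of nondominated sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rescaled Pareto depth of $n$ random points in $\mathbb R^d$ converges to the solution of a Hamilton–Jacobi equation. We determine the exact worst-case rate of uniform convergence in the plane. For positive densities of Hölder regularity $\alpha\in(0,2)$ it is $n^{-\alpha/(2+2\alpha)}$, and for positive $C^{1,1}$ densities it is $n^{-1/3}(\log n)^{2/3}$. For $d\ge3$ we obtain, up to logarithms, $n^{-2/(5d)}$ in the Lipschitz case and $n^{-1/(2d)}$ in the $C^{1,1}$ case. All bounds hold up to the boundary. We also give estimates for vanishing and discontinuous densities.

## 1. Introduction

Let $d\ge2$, $Q=[0,1]^d$ and $n\ge3$. Let $\Pi$ be a Poisson process of intensity $nf$, and put $N=n^{1/d}$ and $g=f^{1/d}$. Order $\mathbb R^d$ coordinatewise. For a box $R=[x,y]$, let $\ell(R)=\ell(x,y)$ be the length of a longest chain in $\Pi\cap R$. The depth function of nondominated sorting is $U_n(x)=\ell(0,x)$.

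A *path* is a nondecreasing Lipschitz curve $\gamma$. Its *action* is
$$c_d\int g(\gamma)\,(\dot\gamma_1\cdots\dot\gamma_d)^{1/d},$$
where $c_d$ is the longest-chain constant of [BW]; $c_2=2$. Let $u(R)=u(x,y)$ be the supremum of the action over paths from $x$ to $y$. For continuous $f$, the function $u(x)=u(0,x)$ is the unique nondecreasing viscosity solution [CEH, C2] of
$$u_{x_1}\cdots u_{x_d}=(c_d/d)^df\ \text{ in }\mathbb R^d_+,\qquad u=0\ \text{ on }\partial\mathbb R^d_+.\tag{P}$$
We estimate
$$\mathcal E_n=\sup_{R\subset Q}\big|N^{-1}\ell(R)-u(R)\big|\ \ge\ \|n^{-1/d}U_n-u\|_{L^\infty(Q)}.$$

### Previous results

Deuschel and Zeitouni [DZ] found the variational limit in the plane. Calder, Esedoğlu and Hero [CEH] proved convergence to the solution of (P). The main theorem of Calder [C1] gives almost sure locally uniform convergence, without a rate, for every locally bounded $f$ for which (P) has a unique nondecreasing solution. Bou-Rabee and Morfe [BM] treat other planar peeling rules.

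The best rates I know for nonuniform densities are those of Cook and Calder [CC]. Up to logarithms, they obtain $n^{-1/(4d)}$ for positive Lipschitz densities, with a one-sided improvement to $n^{-1/(3d)}$ for $C^2$ densities. These rates require removing a neighbourhood of the coordinate hyperplanes, and their exponents on the whole cube are smaller.

For the uniform density, the error at a point is of order $n^{-1/3}$ when $d=2$ [BDJ]. In general it is at most $n^{-1/(2d)}$ up to logarithms [BB].

### New results

For $0<\alpha\le1$, let $[g]_\alpha$ be the $\alpha$-Hölder seminorm of $g$. For $1<\alpha\le2$, let it be the $(\alpha-1)$-Hölder seminorm of $\nabla g$. Write $\mathcal H^\alpha$ for the corresponding class, so that $\mathcal H^1$ is Lipschitz and $\mathcal H^2=C^{1,1}$. Set
$$(\chi,q,\beta)=\Big(\frac13,\frac32,\frac{\alpha}{1+\alpha}\Big)\ \text{ if }d=2,\qquad(\chi,q,\beta)=\Big(\frac12,2,\frac{2\alpha}{2+3\alpha}\Big)\ \text{ if }d\ge3.$$
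In both cases $q=1/(1-\chi)$ and $1/\beta=1/\alpha-1/2+q$.

**Theorem 1.** Let $0<\alpha\le2$ and $\Lambda\ge1$, and let $g:\mathbb R^d\to[0,1]$ satisfy $[g]_\alpha\le\Lambda^\alpha$. For every $k$ there is $C=C(d,\alpha,k)$ such that, with probability at least $1-n^{-k}$,
$$\mathcal E_n\le C\Big(\frac{\Lambda\log n}{N}\Big)^{\beta}.$$

Here $g$ may vanish, and the bound $g\le1$ is only a normalization of $n$. By extension, the theorem applies to every positive $f\in\mathcal H^\alpha(Q)$.

**Theorem 2.** Let $d=2$ and $0<\alpha<2$, and let $f\in\mathcal H^\alpha(Q)$ be positive. For every $k$ there is $C=C(f,\alpha,k)$ such that, with probability at least $1-n^{-k}$,
$$\mathcal E_n\le Cn^{-\alpha/(2+2\alpha)}.$$

**Theorem 3 (sharpness).** Let $d=2$.

(a) If $0<\alpha<2$ and $f(x)=\exp(-2|x_1-x_2|^\alpha)$, then there is $c>0$ such that, for large $n$,
$$u(1,1)-n^{-1/2}\,\mathbb EU_n(1,1)\ge c\,n^{-\alpha/(2+2\alpha)}.$$

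(b) If $f\equiv1$, then there is $c>0$ such that, with probability tending to one,
$$\sup_Q\,(n^{-1/2}U_n-u)\ge c\,n^{-1/3}(\log n)^{2/3}.$$

Thus the planar upper bounds are optimal up to constants for every $\alpha\in(0,2]$. Ignoring logarithms, the comparison for positive densities is as follows.

| Density | [CC], away from the boundary | Here, $d\ge3$ | Here, $d=2$ (optimal) |
|---|---|---|---|
| Lipschitz | $n^{-1/(4d)}$ | $n^{-2/(5d)}$ | $n^{-1/4}$ |
| $C^2$ | $n^{-1/(3d)}$ on one side | $n^{-1/(2d)}$ | $n^{-1/3}$ |

I do not claim optimality for $d\ge3$. For $\alpha=2$ the exponent equals that of [BB] for the uniform density.

Theorem 1 also gives estimates without any regularity. Let $g_\eta^+$ and $g_\eta^-$ be the mollifications at radius $\eta$ of $\sup_{B(x,\eta)}g$ and $\inf_{B(x,\eta)}g$. Let $u^\pm_\eta$ be the corresponding value functions.

**Corollary 4.** Let $f:\mathbb R^d\to[0,1]$ be measurable.

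(a) For each $\eta\in(0,1]$, with probability at least $1-n^{-k}$,
$$u_\eta^--C\Big(\frac{\log n}{\eta N}\Big)^{1/q}\le \frac{U_n}{N}\le u_\eta^++C\Big(\frac{\log n}{\eta N}\Big)^{1/q}\quad\text{on }Q,$$
where $C=C(d,k)$.

(b) Suppose $f=\tilde f\,\mathbf 1_{\mathcal O}$, where $\tilde f:\mathbb R^d\to[0,1]$ is Lipschitz and $\mathcal O$ is a bounded Lipschitz domain. Then $\mathcal E_n\le C(\log n/N)^{1/(d+q)}$ with probability at least $1-n^{-k}$, where $C=C(d,f,k)$.

Part (a) implies the main theorem of [C1]; see Section 4. If $\int f=1$, all the upper bounds also hold for $n$ i.i.d. points, because $\Pi$ has exactly $n$ points with probability at least $cn^{-1/2}$.

### Method

Replacing $f$ by a constant on a small box loses the oscillation of $f$. We instead change each coordinate separately, which preserves chains, so that the density becomes constant to order $\alpha$ along the diagonal. A chain that leaves the diagonal pays a quadratic cost, and this absorbs the remaining variation. Comparing this cost with the fluctuations is a standard idea for homogeneous models; see [J]. The logarithm is then removed by an induction on scales.

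## 2. Preliminaries

Constants $c,C>0$ may change from line to line. For $R=[x,y]$, put $v(R)=v(x,y)=|R|^{1/d}$, and call $|y-x|_1$ the *size* of $R$. We use the following facts throughout.

* Poisson processes of all intensities are coupled as projections of the points of one unit-rate process on $\mathbb R^d\times[0,\infty)$ that lie below the graph of the intensity.
* Increasing changes of the individual coordinates preserve chains. They preserve the action if the intensity measure is pushed forward.
* We have $u(x,y)\ge u(x,z)+u(z,y)$ for $x\le z\le y$. By Hölder's inequality, a path $\gamma$ in $R$ has action at most $c_dv(R)\sup_\gamma g$.

Let $\mathbf 1=(1,\dots,1)$, $\rho(z)=\max_iz_i-\min_iz_i$ and $b=1/(4d)$. Then
$$v(0,z)+v(z,\mathbf 1)\le1-b\rho(z)^2\qquad(z\in Q).\tag{1}$$
To see this, replace the largest and smallest coordinates by their geometric mean and apply the AM–GM inequality. With $\bar z$ the mean of the coordinates, this gives
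$$v(0,z)\le\bar z-(\sqrt{z_{\max}}-\sqrt{z_{\min}})^2/d\le\bar z-b\rho(z)^2.$$
Also $v(z,\mathbf 1)\le1-\bar z$.

**Rounding.** Suppose the intensity on $Q$ is $(tg)^d$ with $g\le1$, and let $r\ge\log(e+t)$. The grid of mesh $1/\lceil1+t^d\rceil$ determines at most $e^{Cr}$ boxes. With probability at least $1-e^{-r}$, every slab between consecutive grid hyperplanes contains at most $Cr$ points.

Every box $R\subset Q$ contains a grid box $R^-$, possibly empty, such that $2d$ slabs cover $R\setminus R^-$. So on this event, for all $R$,
$$0\le\ell(R)-\ell(R^-)\le Cr,\qquad0\le t\,(u(R)-u(R^-))\le C.\tag{2}$$

**The homogeneous model.** Let $L_t$ be the longest chain length of a unit-rate process in a box of volume $t^d$, and let $m(t)=\mathbb EL_t$. Counting chains gives
$$\mathbb P(L_t\ge j)\le t^{dj}/(j!)^d\le e^{-j}\qquad\text{for integers }j\ge e^2t.\tag{3}$$
We use three published results.

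**(A)** The ratio $m(t)/t$ tends to $c_d$ [BW]. By superadditivity, $m(t)\le c_dt$.

**(B)** For $a>0$, $\mathbb P(|L_t-m(t)|\ge a)\le2\exp(-a^2/(2m(t)+a))$. This is the inequality of [BLM] for configuration functions, passed to the Poisson limit.

**(C)** For $d=2$, $(L_t-2t)/t^{1/3}$ converges in law and in expectation to the GUE Tracy–Widom law. This law has negative mean and full support. Moreover,
$$\mathbb P(|L_t-2t|\ge at^{1/3})\le Ce^{-ca^{3/2}}\qquad(t\ge1,\ 0\le a\le ct^{2/3}).$$
See [BDJ] and [J, (1.3)–(1.5)].

Put $\Phi(t,r)=t^\chi r^{1-\chi}+r$. Multiplying $t$ or $r$ by a constant changes $\Phi$ by at most a constant factor. In particular, a union bound over $e^{Cr}$ events affects only the constants below.

**Lemma 5.** Let $t>0$ and $r\ge\log(e+t)$.

(i) $\mathbb P(|L_t-c_dt|>C\Phi(t,r))\le e^{-r}$. If $d=2$, this holds for all $r\ge1$.

(ii) For intensity $t^d$, with probability at least $1-e^{-r}$, every box $R\subset Q$ satisfies $|\ell(R)-c_dt\,v(R)|\le C\Phi(t,r)$.

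*Proof.* If $t\le Cr$, (i) follows from (3). The remaining case for $d=2$ follows from (C).

For $d\ge3$, by (A) and (B) it suffices to show that $m(t)\ge c_dt-C\sqrt{t\log t}$ for $t\ge2$. We use a standard doubling argument (compare [BB]). Take intensity $(2t)^d$ on $Q$. By (B) and (2), with positive probability both of the following hold:

* $\ell(Q)\ge m(2t)-C\sqrt{t\log t}$;
* $\ell(R)\le m(t)+C\sqrt{t\log t}$ for all $R\subset Q$ with $v(R)\le1/2$.

A path from $0$ to $\mathbf 1$ through a longest chain contains a point $z$ with $v(0,z)=1/2$, and then $v(z,\mathbf 1)\le1/2$ by (1). Hence $m(2t)\le2m(t)+C\sqrt{t\log t}$. Divide by $2t$, sum over $t,2t,4t,\dots$, and use (A).

Part (ii) follows from (i), a union bound over grid boxes, and (2). ∎

## 3. The local estimate

**Lemma 6 (straightening).** For each $\kappa\in(0,1]$ there is $c_0=c_0(d,\kappa)\in(0,1]$ with the following property. Let $R$ be a box with sides $l_i>0$ and size at most $h$. Suppose $g>0$ on $R$, put $\psi=\log g$, and let $\omega\in(0,1]$. Assume that on $R$
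$$h^\alpha[\psi]_\alpha\le c_0\,\omega^{1-\alpha/2},\qquad\text{and, if }\alpha>1,\quad h\|\nabla\psi\|_\infty\le1.\tag{4}$$
Then there is a bijection $F(x)=(F_1(x_1),\dots,F_d(x_d))$ from $R$ to $Q$, with $F_i\in C^1$ and $F_i'\asymp1/l_i$, that pushes $g^d\,dx$ to $(\lambda G)^d\,dy$. Here $\lambda\asymp v(R)\max_Rg$ is a constant and
$$|\log G(y)|\le\omega+\kappa\rho(y)^2.\tag{5}$$
The constants in $\asymp$ depend only on $d$.

Let $\gamma_R$ be the preimage under $F$ of the diagonal of $Q$. If $\alpha\le1$, it is the diagonal of $R$. If $\alpha>1$, then $F_i\in C^2$ and
$$(\log F_i')'(x_i)=d\,\partial_i\psi(x)\qquad(x\in\gamma_R).\tag{6}$$

*Proof.* Rescale $R$ affinely to $Q$. Then $K:=[\psi]_\alpha\le c_0\omega^{1-\alpha/2}$, and $|\nabla\psi|\le1$ if $\alpha>1$. For functions $\sigma_i$ to be chosen, set
$$F_i(a)=\int_0^ae^{d\sigma_i}\Big/\int_0^1e^{d\sigma_i},\qquad\Psi(x)=\psi(x)-\sum_i\sigma_i(x_i).\tag{7}$$
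Choose $\lambda$ so that $G(0)=1$. Then $\log G(F(x))=\Psi(x)-\Psi(0)$.

If $\alpha\le1$, take $\sigma_i(a)=\psi(a\mathbf 1)/d$. All the $F_i$ coincide, $\Psi$ vanishes on the diagonal, and $[\Psi]_\alpha\le CK$.

If $\alpha>1$, let $\mathcal K$ be the set of $d$-tuples of bijections of $[0,1]$ whose difference quotients lie in $[e^{-d},e^d]$. It is convex, and compact in the uniform norm. For $F\in\mathcal K$, put
$$\gamma(s)=F^{-1}(s\mathbf 1),\qquad\sigma_i(a)=\int_0^a\partial_i\psi\big(\gamma(F_i(a'))\big)\,da'.$$
Since $|\sigma_i'|\le1$, formula (7) defines a continuous map from $\mathcal K$ to itself. By Schauder's theorem it has a fixed point $F$.

For this $F$ and $x=\gamma(s)$ we have $F_i(x_i)=s$, so $\sigma_i'(x_i)=\partial_i\psi(x)$. This proves (6). It also shows that $\nabla\Psi=0$ on $\gamma$, so $\Psi=\Psi(0)$ there. Since $\gamma\circ F_i$ is $C$-Lipschitz, $[\Psi]_\alpha\le CK$.

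In both cases $F_i'\asymp1$ and $\psi$ has bounded oscillation, which gives the estimate on $\lambda$. Finally,
$$|\log G(y)|\le CK\operatorname{dist}(F^{-1}y,\gamma_R)^\alpha\le Cc_0\,\omega^{1-\alpha/2}\rho(y)^\alpha\le Cc_0\,(\omega+\rho(y)^2).$$
This gives (5) when $c_0$ is small. ∎

**Lemma 7.** Let $G$ satisfy (5) with $\omega\le1$ and $\kappa\le b/4$, and let $u_G$ be its value function.

(i) The diagonal of $Q$ has $G$-action at least $c_de^{-\omega}$. A path in $Q$ on which $\max\rho=\eta$ has $G$-action at most $c_de^\omega(1-b\eta^2/2)$.

(ii) For intensity $(tG)^d$ and $r\ge\log(e+t)$, with probability at least $1-e^{-r}$,
$$|\ell(Q)-t\,u_G(Q)|\le C\big(\omega t+\Phi(t,r)\big).$$

*Proof.* (i) The first claim is immediate. For the second, split the path at a point where $\rho=\eta$. By (1), its action is at most $c_de^{\omega+\kappa\eta^2}(1-b\eta^2)\le c_de^\omega(1-b\eta^2/2)$.

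(ii) By (i), $|u_G(Q)-c_d|\le C\omega$, so it suffices to compare $\ell(Q)$ with $c_dt$. Write $\Phi=\Phi(t,r)$.

*Upper bound.* For $0\le j\le J=\lceil\log_2(1+t)\rceil$, let $\eta_j=2^{-j}$ and $t_j=te^{\omega+\kappa\eta_j^2}$. Work on the event that Lemma 5(ii) holds for all the homogeneous processes of intensity $t_j^d$.

Take a longest chain, and let $\eta$ be the maximum of $\rho$ on it. Take the largest $j\le J$ with $\eta\le\eta_j$, so that $\eta_j^2\le4\eta^2+\eta_J^2$. By (5), the chain belongs to the $j$-th homogeneous process. Splitting it at a point where $\rho=\eta$ gives
$$\ell(Q)\le c_dt_j(1-b\eta^2)+C\Phi\le c_dt\,e^{\omega+\eta_J^2}+C\Phi\le c_dt+C(\omega t+\Phi).$$

*Lower bound.* Let $\eta^2=C_1\Phi/t$ with $C_1$ large. If $\eta>1$, then $t\le C_1\Phi$ and there is nothing to prove. Otherwise apply Lemma 5(ii) with $t'=te^{-\omega-\kappa\eta^2}\in[e^{-2}t,t]$.

A longest chain of this homogeneous process has length at least $c_dt'-C\Phi$. Any of its chains that contains a point with $\rho>\eta$ has length at most $c_dt'(1-b\eta^2)+2C\Phi$, which is smaller when $C_1$ is large. So the longest chain lies in $\{\rho\le\eta\}$, where $t'\le tG$. Hence
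$$\ell(Q)\ge c_dt'-C\Phi\ge c_dt-C(\omega t+\Phi).\qquad∎$$

## 4. Proofs of Theorem 1 and Corollary 4

*Proof of Theorem 1.* Let $\varepsilon=(\Lambda\log n/N)^\beta$. If $\varepsilon>1$, the theorem follows from (3), so assume $\varepsilon\le1$. With a small constant $c_1=c_1(d,\alpha)$, define
$$a(x)=\max(g(x),\varepsilon),\qquad\omega(x)=\frac{\varepsilon}{a(x)},\qquad h(x)=c_1\Lambda^{-1}\varepsilon^{1/\alpha}\omega(x)^{-1/2}.$$
Since $\varepsilon\le\omega\le1$, $\alpha\le2$ and $q\ge3/2$,
$$\Lambda h\le c_1a^{1/\alpha},\qquad N\varepsilon h=c_1\varepsilon^{3/2-q}\omega^{-1/2}\log n\ge c_1\omega^{1-q}\log n\ge c_1\log n.\tag{8}$$

**Step 1: one small box.** Let $R=[x,y]\subset Q$ have size at most $2h$, where $a,\omega,h$ are evaluated at $x$. We claim that for each $k'$, with probability at least $1-n^{-k'}$,
$$|\ell(R)-Nu(R)|\le CN\varepsilon h(x).\tag{9}$$
Boxes of zero volume are trivial.

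If $\alpha>1$, apply the inequality $0\le g(z+e)\le g(z)+\nabla g(z)\cdot e+\Lambda^\alpha|e|^\alpha$ with $|e|=g(z)^{1/\alpha}/\Lambda$. This gives
$$|\nabla g|\le2\Lambda g^{1-1/\alpha},\tag{10}$$
which also holds at zeros of $g$, since they are minima. For every $\alpha$, (8) now gives $|g-g(x)|\le a/2$ on $R$ when $c_1$ is small.

If $g(x)<\varepsilon$, then $g\le2\varepsilon$ on $R$, and (9) follows from (3) and (8).

If $g(x)\ge\varepsilon$, then $a/2\le g\le3a/2$ on $R$, and $[\log g]_\alpha\le C\Lambda^\alpha/a$ there. This is clear for $\alpha\le1$. For $\alpha>1$, (10) and (8) give, for $z,z'\in R$,
$$|\nabla\log g(z)-\nabla\log g(z')|\le\frac{C\Lambda^\alpha}{a}|z-z'|^{\alpha-1}+\frac{C\Lambda^2}{a^{2/\alpha}}|z-z'|\le\frac{C\Lambda^\alpha}{a}|z-z'|^{\alpha-1},$$
and also $h|\nabla\log g|\le Cc_1$.

Since $h^\alpha\Lambda^\alpha/a=c_1^\alpha\omega^{1-\alpha/2}$, Lemma 6 applies with $\kappa=b/4$ when $c_1$ is small. Apply Lemma 7(ii) with $t=N\lambda\le CNah$ and $r=C\log n$. The weighted AM–GM inequality gives $\Phi(t,r)\le\omega t+2\omega^{1-q}r$. By (8), both terms are at most $CN\varepsilon h$. This proves (9).

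**Step 2: all small boxes.** Take a union bound in (9) over the grid boxes $[x,y]$ of size at most $2h(x)$, and work also on the event (2).

Let $R=[x,y]\subset Q$ be any box of size at most $h(x)$. The oscillation bound on $g$ shows that $h(x)/2\le h(x')\le2h(x)$ for $x'\in R$. So (9) applies to $R^-$, and by (2) and (8) it holds for $R$. Thus, with probability at least $1-n^{-k}$, (9) holds for all such $R$ simultaneously.

**Step 3: gluing.** Let $x\le y$ in $Q$. Cut any path from $x$ to $y$ at points $z_0=x,z_1,\dots,z_m=y$ with $|z_{j+1}-z_j|_1=h(z_j)$, except that the last step may be shorter. Then $\sum_{j<m}h(z_j)\le d+1$.

For a path through a longest chain,
$$\ell(x,y)\le\sum_j\ell(z_j,z_{j+1})\le N\sum_ju(z_j,z_{j+1})+CN\varepsilon\le Nu(x,y)+CN\varepsilon.$$
For an arbitrary path, using $1\le CN\varepsilon h(z_j)$,
$$\ell(x,y)\ge\sum_j\big(\ell(z_j,z_{j+1})-1\big)\ge N\sum_ju(z_j,z_{j+1})-CN\varepsilon.$$
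The last sum is at least the action of the path. Taking the supremum over paths completes the proof. ∎

*Proof of Corollary 4.* We have $g_\eta^-\le g\le g_\eta^+$ and $[g_\eta^\pm]_2\le C\eta^{-2}$. Part (a) follows from the coupling and Theorem 1 with $\alpha=2$, where $\beta=1/q$. The same bounds hold for all boxes in $Q$.

For (b), use finitely many Lipschitz charts of $\partial\mathcal O$. They give $r_0>0$ and, for each ball $B$ of radius $r_0$, a vector $e$ with $|e|\le C$ and the following property. If $\eta$ is small, $z\in B$ and $\operatorname{dist}(z,\mathcal O)\le2\eta$, then $B(z+\eta e,2\eta)\subset\mathcal O$.

Since $\tilde f^{1/d}$ is $1/d$-Hölder, $g^+_\eta(z)\le g^-_\eta(z+\eta e)+C\eta^{1/d}$ on $B$. So for boxes $R\subset B$,
$$u_\eta^+(R)\le u_\eta^-(R+\eta e)+C\eta^{1/d}\le u_\eta^-(R)+C\eta^{1/d}.$$
The last step holds because a coordinate slab of thickness $C\eta$ contributes action at most $C\eta^{1/d}$.

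Cutting paths into boundedly many pieces gives $u_\eta^+\le u_\eta^-+C\eta^{1/d}$ for all boxes in $Q$. Also $u_\eta^-\le u\le u_\eta^+$. Now take $\eta^{1/d}=(\log n/N)^{1/(d+q)}$ for large $n$. Bounded $n$ is covered by (3). ∎

**Relation to [C1].** The functions $u_\eta^\pm$ are nondecreasing, locally equi-Hölder viscosity solutions of (P) with data $(g_\eta^\pm)^d$. By stability, each subsequential limit as $\eta\to0$ is a nondecreasing viscosity solution with data $f$. If that solution is unique, then (a) and the Borel–Cantelli lemma give almost sure uniform convergence on $Q$. Scaling and truncation extend this to every cube $[0,M]^d$ and every locally bounded $f$.

## 5. A planar maximal inequality

From now on $d=2$. Put $s(x)=x_1+x_2$ and $\delta(x)=x_1-x_2$. For a path $\pi$, let $\#\pi$ be the number of Poisson points on it, $|\pi|$ its $\ell^1$ length, and $\operatorname{osc}\pi$ the oscillation of $\delta$ along it.

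Write $Y\preceq a$ if $\mathbb P(Y>Cra)\le e^{-r}$ for all $r\ge1$. This implies $\mathbb Ee^{cY_+/a}\le C$ and $\|Y_+\|_{L^2}\le Ca$.

For the unit-rate process and $x\le y$, put
$$S=s(y)-s(x),\qquad D=\delta(y)-\delta(x),\qquad X(x,y)=\ell(x,y)-S.$$
We have $2v(x,y)=\sqrt{S^2-D^2}\in[S-D^2/S,\,S]$. By Lemma 5(i), for $S\ge1$, the inequality
$$X(x,y)\ge-D^2/S-CS^{1/3}\tag{11}$$
holds in expectation, and also with probability at least $1/2$.

The maps $B_\vartheta(x)=(e^\vartheta x_1,e^{-\vartheta}x_2)$ preserve area and order. They transform $(s,\delta)$ into $(s\cosh\vartheta+\delta\sinh\vartheta,\ \delta\cosh\vartheta+s\sinh\vartheta)$.

Estimates like the next one, and the device of extending paths to fixed endpoints, appear in [BSS]. We prove the form we need.

**Lemma 8.** Let $A\ge1$, $t\ge1$, $\mu\in[1/A,A]$ and $b_A=1/(64A^5)$. For the process of rate $\mu^2$,
$$\sup_\pi\big\{\#\pi-\mu|\pi|+b_A(\operatorname{osc}\pi)^2/t\big\}\preceq t^{1/3}.$$
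The supremum is over paths in $\{|s|\le At\}$ that meet $\{|\delta|\le At^{2/3}\}$. The constant depends only on $A$.

*Proof.* Dilating by $\mu$ and replacing $t$ by $A^3t$ reduces the claim to $A=\mu=1$.

**Step 1.** Let $P(t)=\{|s|\le t,\ |\delta|\le t^{2/3}\}$. We show that for $r\ge1$, with probability at least $1-e^{-r}$,
$$X(x,y)\le C\Phi(t,r)\quad\text{for all }x\le y\text{ in }P(t).\tag{12}$$
Rounding $x$ down and $y$ up to $\mathbb Z^2$ decreases $X$ by at most $4$. So we may let $x,y$ range over the lattice points with $|s|\le3t$ and $|\delta|\le2t^{2/3}$. Put $p=(3t,3t)$. By (11), each of $X(y,p)$ and $X(-p,x)$ is at least $-C_0t^{1/3}$ with probability at least $1/2$.

List the lattice points in order of increasing $s$. The event that $y$ is the first with $\max_xX(x,y)>a$ depends only on the process in $\{s\le s(y)\}$. It is therefore independent of $X(y,p)$. Also $X(x,p)\ge X(x,y)+X(y,p)$ almost surely. This argument, followed by the same one with $s$ decreasing, gives
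$$\mathbb P\Big(\max_{x,y}X(x,y)>a\Big)\le2\,\mathbb P\Big(\max_xX(x,p)>a-C_0t^{1/3}\Big)\le4\,\mathbb P\big(X(-p,p)>a-2C_0t^{1/3}\big).$$
Lemma 5(i) now gives (12).

**Step 2.** Paths with $\operatorname{osc}\pi\le t^{2/3}$ lie in $P(3t)$ and are covered by (12). Consider the paths with $jt^{2/3}<\operatorname{osc}\pi\le(j+1)t^{2/3}$, where $1\le j\le2t^{1/3}$. They lie in $P_j=\{|s|\le t,\ |\delta|\le3jt^{2/3}\}$.

Let $\vartheta\in\{0,\pm jt^{-1/3}/4\}$. Then $|\vartheta|\le1/2$ and $B_\vartheta P_j\subset P(Cj^{3/2}t)$. Apply (12) with $C(r+j)$ in place of $r$, and note that $\Phi(j^{3/2}t,r+j)\le Ct^{1/3}(r+j^{3/2})$. With probability at least $1-e^{-r}$, for all these $j,\vartheta$ and all $x\le y$ in $P_j$,
$$\ell(x,y)\le S\cosh\vartheta+D\sinh\vartheta+Ct^{1/3}(r+j^{3/2}).$$

Cut $\pi$ at a maximum and a minimum of $\delta$. Use $\vartheta=0$ on the two outer pieces. On the middle piece, take $\vartheta\ne0$ with sign opposite to $D$. Then
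$$S\cosh\vartheta+D\sinh\vartheta\le S+2t\vartheta^2-jt^{2/3}|\vartheta|=S-j^2t^{1/3}/8.$$
Since $(\operatorname{osc}\pi)^2/(64t)\le j^2t^{1/3}/16$, the expression in the lemma is at most $t^{1/3}(Cr+Cj^{3/2}-j^2/16)\le Crt^{1/3}$. ∎

## 6. Proof of Theorem 2

We may assume $g\le1$. Put $\psi=\log g$ and $\nu=2/(2-\alpha)$. In this section constants depend only on $\alpha$ and on upper bounds for $\|\psi\|_\infty$, $[\psi]_\alpha$ and, when $\alpha>1$, $\|\nabla\psi\|_\infty$.

Fix a small $\kappa\le b/4$, to be specified in the next proof. Set $\omega(H)=C_1H^{\alpha\nu}$. If $C_1$ is large and $h_0$ is small, then (4) holds with $\omega=\omega(H)\le1$ for all boxes of size at most $H\le h_0$.

Let $R$ have sides $l_1,l_2$, and put $t=Nv(R)$. Call a box $R'\subset R$ *close to* $R$ if corresponding corners differ by at most $t^{-1/3}l_i$ in coordinate $i$.

**Lemma 9.** Let $R\subset Q$ have size at most $H\le h_0$. Then both
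$$\sup_{R'\text{ close to }R}\big(\ell(R')-Nu(R')\big)\qquad\text{and}\qquad Nu(R)-\ell(R)$$
are $\preceq1+t^{1/3}+\omega(H)t$.

*Proof.* For bounded $t$ use (3), so assume $t$ is large. Write $\omega=\omega(H)$. Apply the map $\tau F$, with $F$ from Lemma 6 and $\tau=N\lambda\asymp t$. The box becomes $[0,\tau]^2$, and the intensity becomes $G^2$ with
$$|\log G|\le\omega+\kappa\delta^2/\tau^2.$$
The function $Nu$ becomes the value function of $G$.

A close box $R'$ becomes $[x,y]$ with $|\delta(x)|,|\delta(y)|\le Ct^{2/3}$ and $\tau\le S\le2\tau$. The straight segment from $x$ to $y$ shows that
$$Nu(R')\ge S-C(\omega t+t^{1/3}).$$
Let $\pi$ be a path from $x$ to $y$ with $(j-1)t^{2/3}\le\operatorname{osc}\pi<jt^{2/3}$. Along $\pi$,
$$G\le\mu_j:=\exp\big(\omega+\kappa\min(1,Cj^2t^{-2/3})\big)\le e^2.$$
Apply Lemma 8 at each rate $\mu_j^2$, with $r+j$ in place of $r$. With probability at least $1-e^{-r}$, all these paths satisfy
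$$\#\pi\le S+C\omega t+t^{1/3}\big(C\kappa j^2-c(j-1)^2+Cj+Cr\big).$$
The constants here do not depend on $\kappa$. Fix $\kappa$ so that $C\kappa\le c/2$. The bracket is then at most $Cr$, which proves the first bound.

For the second, let $\eta^2=C_2rt^{-2/3}$ with $C_2$ large. If $\eta>1$, then $Nu(R)\le Ct\le Crt^{1/3}$. Otherwise put $\mu=e^{-\omega-\kappa\eta^2}$. By Lemmas 5(i) and 8, with probability at least $1-e^{-r}$, an optimal corner-to-corner path for the process of rate $\mu^2$ satisfies
$$\#\pi\ge2\mu\tau-Crt^{1/3},\qquad(\operatorname{osc}\pi)^2\le Crt^{4/3}\le\eta^2\tau^2.$$
On this path $\mu\le G$. Hence $\ell(R)\ge2\tau-C(\omega t+rt^{1/3})$, while $Nu(R)\le2\tau e^\omega$ by Lemma 7(i). ∎

The next lemma limits where a nearly optimal path can cross a middle line.

**Lemma 10.** Let $I,J\subset Q$ be segments of length at most $2w$ on the lines $s=s_0$ and $s=s_0+H$, where $H\le h_0$. There is a point $z_0$ such that
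$$u(x,y)-u(x,z)-u(z,y)\ge H^{-1}\big(c|z-z_0|^2-C(w+H^\nu)^2\big)$$
whenever $x\in I$, $y\in J$, $x\le z\le y$ and $s(z)=s_0+H/2$.

*Proof.* Let $R=[x,y]$, and let $z_R$ be the point of $\gamma_R$ on the middle line. If $R$ is a segment, put $\gamma_R=R$. We first show that
$$u(x,y)-u(x,z)-u(z,y)\ge H^{-1}\big(c|z-z_R|^2-CH^{2\nu}\big).\tag{13}$$
This is trivial for a segment, since then $z=z_R$. Otherwise, the coordinates of $z-z_R$ are opposite, so
$$\rho(F(z))\ge c|z-z_R|(l_1^{-1}+l_2^{-1})\ge c|z-z_R|/v(R).$$
By Lemma 7(i), the left side of (13) is at least $\lambda\big(c\rho(F(z))^2-C\omega(H)\big)$. Since $\lambda\asymp v(R)\le H$ and $2+\alpha\nu=2\nu$, (13) follows.

It remains to show that $|z_R-z_{R'}|\le C(w+H^\nu)$ for any two such boxes, since we can then take $z_0$ to be any one $z_R$. For $\alpha\le1$ the curves are straight, and this is clear.

For $\alpha>1$, parametrize $\gamma_R$ as $(\xi(s),s-\xi(s))$. Differentiating $F_1(\xi)=F_2(s-\xi)$ twice and using (6) gives
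$$\xi''=2\xi'(1-\xi')\big[(1-\xi')\,\partial_2\psi-\xi'\,\partial_1\psi\big],\qquad0\le\xi'\le1.$$
Horizontal and vertical segments also solve this equation.

Let $\zeta$ be the difference of the solutions for $R$ and $R'$. Then $|\zeta|\le2w$ at both endpoints and, in sup norms,
$$\|\zeta''\|\le C\|\zeta'\|+C\|\zeta\|^{\alpha-1},\qquad\|\zeta'\|\le4w/H+H\|\zeta''\|,\qquad\|\zeta\|\le2w+H\|\zeta'\|.$$
For small $h_0$ these give $\|\zeta\|\le Cw+CH^2\|\zeta\|^{\alpha-1}$. Hence $\|\zeta\|\le C(w+H^\nu)$. ∎

*Proof of Theorem 2.* Let $N$ be large. Choose $h\asymp N^{-(2-\alpha)/(2+2\alpha)}$ with $1/h$ a power of two. Put $T=Nh$ and $w=hT^{-1/3}$. Then
$$T^{1/3}\asymp N^{\alpha/(2+2\alpha)},\qquad T^{1/3}/h\asymp N^{1/(1+\alpha)},\qquad w\asymp h^\nu,\qquad\omega(h)\asymp T^{-2/3}.\tag{14}$$
Cut each segment $Q\cap\{s=ih\}$, $0\le i\le2/h$, into closed *cells* at the points where $x_1\in w\mathbb Z$. For cells $I,J$ on different lines, define
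$$Y(I,J)=\sup\{\ell(x,y)-Nu(x,y):x\in I,\ y\in J,\ x\le y\},$$
with $\sup\emptyset=-\infty$.

**Step 1: $Y(I,J)\preceq T^{1/3}$ for cells on consecutive lines.** Let $a$ range over $1,\frac12,\frac14,\dots,a_*$, where $T^{-2}/2<a_*\le T^{-2}$. Assign $[x,y]$ to class $a>a_*$ if its shorter side lies in $(ah/2,ah]$. Assign it to class $a_*$ if that side is at most $a_*h$.

Round the boxes of class $a$ outward to a grid in $Q$ with mesh between $aw/8$ and $aw/4$. This produces at most $Ca^{-4}$ boxes $R$. Each has size at most $2h$ and $t=Nv(R)\le2T\sqrt a$.

If $a>a_*$, each original box is close to its rounding, because the relative displacement is at most $T^{-1/3}/2\le t^{-1/3}$. So Lemma 9 applies. If $a=a_*$, then $\ell(R)\preceq1$ by (3). In both cases, by (14), the supremum of $\ell-Nu$ over the boxes rounded to a given $R$ is $\preceq a^{1/6}T^{1/3}$.

Take a union bound, using $r+C\log(2/a)$ in place of $r$ for class $a$. Since $a^{1/6}\log(2/a)$ is bounded, the claim follows.

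**Step 2: induction on scales.** Let $\theta=cT^{-1/3}$ with $c$ small. Let $M_m$ be the maximum of $1$ and of $\mathbb Ee^{\theta Y(I,J)}$ over cells whose $s$-levels differ by $mh$. Step 1 gives $M_1\le C$.

Let the levels of $I$ and $J$ differ by $H=2mh$. For a cell $B$ on the middle line, let $\Delta(B)\in[0,\infty]$ be the infimum of $u(x,y)-u(x,z)-u(z,y)$ over $x\le z\le y$ with $x\in I$, $z\in B$ and $y\in J$. Every path from $I$ to $J$ crosses the middle line, so
$$Y(I,J)\le\max_B\big[Y(I,B)+Y(B,J)-N\Delta(B)\big].$$
The variables $Y(I,B)$ and $Y(B,J)$ are independent. Therefore
$$\mathbb Ee^{\theta Y(I,J)}\le M_m^2\sum_Be^{-\theta N\Delta(B)}.$$

The sum is at most $Cm^\nu$, for the following reasons.

* If $H>h_0$, the number of cells is at most $C/w\le Ch^{-\nu}\le Cm^\nu$.
* If $H\le h_0$, use Lemma 10, with $w+H^\nu\le Cm^\nu w$ and $\theta Nw^2/H\asymp1/m$. At most $C$ cells have distance from $z_0$ in $[jw,(j+1)w)$. For $j\ge Cm^\nu$ they satisfy $\theta N\Delta(B)\ge cj^2/m$. So the sum is at most $Cm^\nu+C\sqrt m$.

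Thus $M_{2m}\le Cm^\nu M_m^2$, which gives
$$\frac{\log M_{2m}}{2m}\le\frac{\log M_m}{m}+\frac{C\log(2m)}{m}.$$
The last term is summable over powers of two. Taking $m=2/h$, $I=\{0\}$ and $J=\{\mathbf 1\}$, we obtain
$$\mathbb Ee^{\theta(\ell(Q)-Nu(Q))}\le e^{C/h}.$$

**Step 3: the other direction.** Fix a path from $0$ to $\mathbf 1$ with action at least $u(Q)-1/N$. Its crossings of the lines $s=ih$ define $2/h$ boxes $R_i$ of size $h$. Almost surely,
$$Nu(Q)-\ell(Q)\le1+\sum_i\big(Nu(R_i)-\ell(R_i)\big).$$
The summands are independent, and each is $\preceq T^{1/3}$ by Lemma 9. Hence $\mathbb Ee^{\theta(Nu(Q)-\ell(Q))}\le e^{C/h}$.

**Step 4: all boxes.** By Markov's inequality and (14), with probability at least $1-e^{-r}$,
$$|\ell(Q)-Nu(Q)|\le C(1+N)^{1/(1+\alpha)}+Cr(1+N)^{\alpha/(2+2\alpha)}.$$
By (3), this holds for bounded $N$ as well.

Rescaling a box $R\subset Q$ to $Q$ replaces $N$ by $Nv(R)\le N$ and does not increase the norms of $\psi$. So the same bound holds for each $R$. Take $r=C\log n$, a union bound over grid boxes, and (2). Since $\alpha<2$, the first term dominates. Thus $\mathcal E_n\le CN^{-\alpha/(1+\alpha)}$ with probability at least $1-n^{-k}$. ∎

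## 7. Proof of Theorem 3

### Part (a)

The density confines long chains near the diagonal. Confinement costs length because the Tracy–Widom mean is negative. For chains restricted to a strip, this cost was studied in [DJP].

Here $u(1,1)=2$. Dilate by $N$. The intensity becomes $\mu(\delta)^2$, where $\mu(\delta)=\exp(-(|\delta|/N)^\alpha)$. On the strip $|\delta|\le N$, which contains $[0,N]^2$,
$$e^{-1}\le\mu(\delta)\le1-\tfrac12(|\delta|/N)^\alpha.$$
Let $M\ge1$ be a constant to be chosen, and put $\tau=(MN^\alpha)^{3/(2+2\alpha)}$. As $N\to\infty$, we have $\tau\to\infty$ and $\tau/N\to0$.

Consider a slab $\{s_0\le s\le s_0+t\}$ with $t\ge\tau$. A *crossing* is a path in the strip joining the two boundary lines of the slab. Its *excess* is its number of points minus $t$. It is *near* if it meets $\{|\delta|\le t^{2/3}\}$, and *far* otherwise.

**Step 1.** There is a variable $Z\ge0$ with $Z\preceq t^{1/3}$, with constant depending only on $\alpha$, such that
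$$\text{excess}(\pi)\le\begin{cases}Z-(\operatorname{osc}\pi)^2/(64t)&\text{for near crossings},\\ Z-Mt^{1/3}/4&\text{for far crossings}.\end{cases}\tag{15}$$

The near case is Lemma 8 for the dominating unit-rate process.

A far crossing has $jt^{2/3}\le\min_\pi|\delta|<(j+1)t^{2/3}$ for some $j\ge1$. Along it the intensity is at most $\mu_j^2$, where $\mu_j=\mu(jt^{2/3})$. Since $t\ge\tau$, we have $\mu_jt\le t-\frac12Mj^\alpha t^{1/3}$.

Apply Lemma 8 at rate $\mu_j^2$, translated to $\delta=\pm jt^{2/3}$, with $r+C\log(2j)$ in place of $r$. With probability at least $1-e^{-r}$, every far crossing has excess at most
$$t^{1/3}\big(Cr+C\log(2j)-\tfrac12Mj^\alpha\big)\le t^{1/3}(C'r-M/4).$$
This proves (15).

**Step 2: a loss in each long slab.** Let $T=K\tau$ with $K\ge1$. Let $V$ be the largest excess of a crossing of $\{-\tau\le s\le T+\tau\}$. Cut this slab at $s=0$ and $s=T$. Let $Z_-,Z_0,Z_+$ be the variables of (15) for the three parts, and let $W$ be their sum. Then $\|W\|_{L^2}\le CT^{1/3}$.

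A crossing that is far in one of the outer parts has excess at most $W-M\tau^{1/3}/4$.

Now take a crossing that is near in both outer parts, and let $x,y$ be its points on $s=0$ and $s=T$. Its first part $\pi_-$ satisfies $|\delta(x)|\le\tau^{2/3}+\operatorname{osc}\pi_-\le2\tau$. Hence $(\operatorname{osc}\pi_-)^2\ge\delta(x)^2/2-\tau^{4/3}$, and likewise at $y$. Its excess is therefore at most
$$\Xi:=Z_-+Z_++\tau^{1/3}+\Gamma,\qquad\Gamma=\max_{x,y}\Big[X(x,y)-\frac{\delta(x)^2+\delta(y)^2}{128\tau}\Big].$$
Here $X$ refers to the unit-rate process. The maximum is over $x\le y$ with $s(x)=0$, $s(y)=T$ and $|\delta(x)|,|\delta(y)|\le2\tau$.

Let $p^-,p^+$ be the diagonal points with $s=-128\tau$ and $s=T+128\tau$. Choose a maximizer $(x,y)$ measurably with respect to the process in $\{0\le s\le T\}$. Almost surely,
$$X(p^-,p^+)\ge X(p^-,x)+X(x,y)+X(y,p^+).$$
Condition on that middle slab and apply (11) to the two outer terms. This gives $\mathbb E\Gamma\le\mathbb EX(p^-,p^+)+C\tau^{1/3}$.

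By (C), $\mathbb EX(p^-,p^+)\le-c_*T^{1/3}$ for large $T$, with an absolute constant $c_*>0$. We can therefore fix $K_0$, independent of $M$, such that
$$\mathbb E\Xi\le-c_*T^{1/3}/2\qquad\text{for }K\in[K_0,K_0+1]\text{ and large }N.$$

Since $\Xi\ge X(0,(T/2,T/2))$, its negative part satisfies $\|\Xi_-\|_{L^2}\le CT^{1/3}$. Using $(a-m)_+\le a^2/(4m)$ for $m>0$,
$$V\le\max\big(\Xi,\ W-M\tau^{1/3}/4\big)\le\Xi+\frac{(W+\Xi_-)^2}{M\tau^{1/3}}.$$
Fix $M$ large in terms of $K_0$. Then $\mathbb EV\le-c_*T^{1/3}/4$.

**Step 3.** For large $N$, choose $K\in[K_0,K_0+1]$ so that $2N/(T+2\tau)$ is an integer. Divide $\{0\le s\le2N\}$ into that many slabs. Then
$$\mathbb EU_n(1,1)\le2N+\frac{2N}{T+2\tau}\,\mathbb EV\le2N-cN\tau^{-2/3}\le2N-cN^{1/(1+\alpha)}.$$
Dividing by $N=\sqrt n$ proves (a). ∎

### Part (b)

Dilate to a unit-rate process on $[0,N]^2$. Let $p=(N/4,N/4)$, $m=\lfloor c_1\log N\rfloor$ and $t=N/(4m)$. Cover the diagonal of $[p,2p]$ by $m$ consecutive squares of side $t$.

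By (C), each square contains a chain of length at least $2t+t^{1/3}$ with probability bounded below. Since $N/t\to\infty$, Lemma 8 shows that the probability that such a chain exists and leaves $\{|\delta|\le N^{2/3}\}$ tends to zero. The squares are independent. So for small $c_1$ and large $N$, the tube
$$\mathcal T=[p,2p]\cap\{|\delta|\le N^{2/3}\}$$
contains a chain of length at least $N/2+mt^{1/3}$ with probability at least $N^{-1/4}$.

On $\mathcal T$ we have $|\log(x_1/x_2)|\le4N^{-1/3}$. Hence the tubes $B_\vartheta\mathcal T$, for $\vartheta\in5N^{-1/3}\mathbb Z\cap[0,\frac12]$, are disjoint. There are at least $N^{1/3}/10$ of them, and all lie in $[0,N]^2\cap\{x_1x_2\ge N^2/16\}$. With probability tending to one, one of them contains a chain of length at least $N/2+mt^{1/3}$. Take the least such $\vartheta$.

The box $[0,B_\vartheta p]$ lies in $\{x_1x_2\le N^2/16\}$. So, conditionally on the process in the tubes, its longest chain has the law of $L_{N/4}$. Since $mt^{1/3}\asymp N^{1/3}(\log N)^{2/3}$, that chain has length at least $N/2-mt^{1/3}/2$ with probability tending to one.

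Concatenating the two chains gives
$$\ell(0,2B_\vartheta p)\ge N+cN^{1/3}(\log N)^{2/3}.$$
The continuum value $2\sqrt{x_1x_2}$ at $x=2B_\vartheta p$ equals $N$. Dividing by $N$ proves (b). ∎
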